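# Classification of five-point and higher order differential-difference equations with coupled extreme variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garifullin, Yamilov and Levi classified the five-point differential-difference equations that are linear in the pair $u_2,u_{-2}$ and have a nine-point generalized symmetry. We extend their classification to equations that also contain the product $u_2u_{-2}$. Exactly three families must be added to their 31 equations. This follows from a theorem valid in every order. Among the equations $\dot u_0=f(u_m,\dots,u_{-m})$ that are polynomial in $u_{\pm m}$, with arbitrary analytic coefficients and nonzero mixed derivative in these two variables, we find all that have a symmetry of order greater than $m$. They form two series, one of Bogoyavlensky type and one linearizable. Each of them has an infinite hierarchy of symmetries.

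## 1 Introduction

The generalized symmetry method selects the equations of a given form that commute with a flow of higher order. Three-point lattices were classified in this way by Yamilov, see [1]. For five-point lattices only subclasses have been treated. Garifullin, Yamilov and Levi [2, 3] studied the equations

$$\dot u_0=Au_2+Bu_{-2}+C,\qquad AB\ne0,\tag{1}$$

where $A,B,C$ are functions of $u_1,u_0,u_{-1}$, and $u_j$ stands for the unknown at distance $j$ from the current site. Their criterion is the existence of a nine-point symmetry

$$u_{0,\tau}=g(u_4,\dots,u_{-4})\tag{2}$$

that depends on both $u_4$ and $u_{-4}$. They proved that a nonlinear equation (1) has such a symmetry if and only if, up to an affine change of $u$ and a scaling of $t$, it is one of the 17 equations of [2, Theorem 6] or the 14 equations of [3, Theorem 1].

Related classifications cover Möbius invariant five-point lattices [4], modifications of the Ito–Narita–Bogoyavlensky equation [5], and a class of antisymmetric quasilinear seven-point lattices [6]. In each of them the number of lattice points is fixed.

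The class (1) misses the simple integrable equation

$$\dot u_0=(u_2-u_0)(u_1-u_{-1})(u_0-u_{-2}).\tag{3}$$

It appears in [2, 7] as a link between members of the list, and it was studied alongside them in [8]. This suggests the larger class of all equations that are affine in each extreme variable:

$$\dot u_0=Du_2u_{-2}+Au_2+Bu_{-2}+C,\tag{4}$$

where $D$ is a fourth arbitrary function of $u_1,u_0,u_{-1}$.

We classify the equations (4). The new case $D\neq0$ can be solved in much greater generality. For any $m\ge1$ consider

$$\dot u_0=f(u_m,\dots,u_{-m}),\qquad \frac{\partial^2f}{\partial u_m\partial u_{-m}}\ne0.\tag{5}$$

We say that (5) belongs to the *coupled class* if $f$ is a polynomial in $u_m,u_{-m}$, of any degree, whose coefficients are arbitrary functions of the other $2m-1$ variables. Theorem 1 lists, for every $m$, all equations of this class that have a symmetry of order greater than $m$. The order of the symmetry is not prescribed. Theorem 2 is the resulting classification of (4).

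Section 2 derives integrability conditions and solves them. Section 3 gives the list of equations and their symmetries. Section 4 indicates what remains open.

## 2 Theory

Functions are complex, locally analytic and autonomous, and depend on finitely many $u_j$. All arguments are local, near a generic point. With $T$ the shift, we write $h_j=T^jh$, $\partial_j=\partial/\partial u_j$, $h^{(j)}=\partial_jh$, $h^{(i,j)}=\partial_i\partial_jh$, and

$$a=f^{(m)},\qquad b=f^{(-m)},\qquad \mu=f^{(m,-m)}\neq0.$$

The *order* of a function is the largest $|j|$ such that it depends on $u_j$. The flow $u_{0,\tau}=g$ is a symmetry of (5) if

$$D_tg=D_\tau f,\qquad D_t=\sum_jf_j\partial_j,\quad D_\tau=\sum_jg_j\partial_j.\tag{6}$$

We write $h\sim0$ if $h\in\mathbb C+\operatorname{Im}(T-1)$. Two facts, both seen by inspecting extreme variables, will be used often.

- If $h\ne0$ and $h_p=\lambda h$ with $p\ne0$ and $\lambda$ constant, then $h$ is constant and $\lambda=1$.
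- If $h-\omega h_p$, with $p>0$ and a constant $\omega\ne0$, depends only on $u_i,\dots,u_j$, then $h$ depends only on $u_i,\dots,u_{j-p}$.

The reflection $u_j\to u_{-j}$ preserves (5) and interchanges $a$ and $b$.

### 2.1 General case

In this subsection $f$ need not be polynomial. Let $F=\sum f^{(j)}T^j$ and $G=\sum g^{(j)}T^j$. We identify difference operators with infinite matrices, so that $F_{pq}=\partial_qf_p$. Let $f''=(f^{(i,j)})$ and $g''=(g^{(i,j)})$. The *width* of a matrix is the largest $j-i$ for which its entry $(i,j)$ is nonzero. The symbol $O(T^j)$ denotes terms of degree at most $j$ in $T$.

Differentiating (6) once gives

$$D_tG-[F,G]=D_\tau F.\tag{7}$$

Differentiating it twice gives

$$F^\top g''+g''F=G^\top f''+f''G\tag{8}$$

in all entries with $j-i>\max(N,2m)$, where $N$ is the width of $g''$. Indeed, the remaining terms $D_tg^{(i,j)}$, $D_\tau f^{(i,j)}$, $\sum g^{(p)}\partial_i\partial_jf_p$ and $\sum f^{(p)}\partial_i\partial_jg_p$ vanish there.

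**Lemma 1.** *Let $X$ be a matrix of width $N$ with finitely many nonzero entries. Let $U=xT^n+$ (lower powers) and $V=yT^{-n}+$ (higher powers), where $n>0$ and $(x,y)\ne(0,0)$. Suppose that*

$$F^\top X+XF=V^\top f''+f''U$$

*in all entries with $j-i\ge\max(N+m,n+2m)$. Then $N\le n+m$, $n=km$ with $k$ an integer, $xy\ne0$, and*

$$y_{-m}\,a_ma_{2m}\cdots a_n=(-1)^{k-1}x_m\,b_{-m}b_{-2m}\cdots b_{-n}.\tag{9}$$

*Proof.* Put $W=\max(N,n+m)$ and $\xi(i)=X_{i,i+W}$. If $W=n+m$, the entry $(i,i+W+m)$ reads

$$a_{i+W}\,\xi(i)+b_{i+m}\,\xi(i+m)=\mu x_m\delta_{i,-m}+\mu y_{-m}\delta_{i,-m-n}.$$

If $W>n+m$, the right side is replaced by zero.

The sequence $\xi$ has finite support. If it is not identically zero on a residue class modulo $m$, the left side is nonzero for at least two $i$ in that class. Hence $W=n+m$, and both terms on the right are present and lie in one class. Solving the recurrence from $i=-m$ down to $i=-m-n$ gives (9). ∎

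**Lemma 2.** *If (5) has a symmetry of order $n>m$, then $n=km$ and, after a scaling of $\tau$, $G=F^k+O(T^{n-m})$.*

*Proof.* By (8), Lemma 1 applies with $X=g''$ and $U=V=G$. So $n=km$, $g^{(\pm n)}\ne0$, and (8) holds for $j-i>n+m$.

The coefficient of $T^{n+m}$ in (7) shows that $g^{(n)}/(a\,a_m\cdots a_{n-m})$ is constant. We scale it to 1. Then (9) gives $g^{(-n)}=(-1)^{k-1}b\,b_{-m}\cdots b_{m-n}$. Now put

$$X=g''-\sum_{r=0}^{k-1}(-1)^r(F^\top)^rf''F^{k-1-r},\qquad U=G-F^k,\qquad V=G-(-1)^{k-1}F^k.$$

The sum telescopes, so $F^\top X+XF=V^\top f''+f''U$ for $j-i>n+m$. Let $n'<n$ be the larger of the highest power in $U$ and minus the lowest power in $V$. If $n'>n-m$, Lemma 1 makes $n'$ a multiple of $m$, which is impossible. ∎

The densities in the next lemma are those of Adler [9], who obtains both conservation laws from a symmetry of order greater than $2m$. We also need the order $2m$, since this is the order of (2).

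**Lemma 3.** *If (5) has a symmetry of order $n>m$, there are functions $\sigma,\bar\sigma$ such that*

$$D_t\log a=(T^m-1)\sigma,\qquad D_t\log b=(T^{-m}-1)\bar\sigma,\tag{10}$$

$$D_t^2(f^{(0)}+\sigma)\sim0,\qquad D_t^2(f^{(0)}+\bar\sigma)\sim0.\tag{11}$$

*If $n>2m$, then already $D_t(f^{(0)}+\sigma)\sim0$.*

*Proof.* Write $G=F^k+\xi\,(aT^m)^{k-1}+O(T^{n-m-1})$ and $\Sigma=1+T^m+\dots+T^{n-m}$. The coefficient of $T^n$ in (7) gives $\Sigma D_t\log a=(T^m-1)\xi$. Since $T^m-1$ divides $\Sigma-k$, the first relation (10) follows. After adding a constant to $\sigma$ we have $\xi=\Sigma\sigma$. Thus

$$G=L^k+Y,\qquad L=F+\sigma,\qquad Y=O(T^{n-m-1}).$$

Let res denote the coefficient of $T^0$ in a series in $T^{-1}$. The residue of a commutator is $\sim0$. Multiply (7) by $L^{1-k}$, substitute $F=L-\sigma$ on the left, and take residues. The terms $[L,G]$ and $[\sigma,L^k]$ contribute residues of commutators. The terms $D_tY$ and $[\sigma,Y]$ contribute nothing, by degree. Therefore

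$$kD_t(f^{(0)}+\sigma)\sim\operatorname{res}\big((D_\tau F)L^{1-k}\big).$$

The right side is $0$ for $k>2$ and $D_\tau\log a$ for $k=2$. Finally, $D_tD_\tau\log a=(T^m-1)D_\tau\sigma\sim0$. The relations for $\bar\sigma$ follow by reflection. ∎

### 2.2 Criteria for checking the integrability conditions

As in [1], we test densities by their second variational derivatives. For a function $\rho$ and a period $p\in\{1,m\}$ put

$$r(i)=\sum_k\partial_i\rho_{kp},\qquad R_{ij}=\partial_jr(i)=\partial_ir(j).$$

These vanish if $\rho\in\mathbb C+\operatorname{Im}(T^p-1)$, and $R_{i+p,j+p}=T^pR_{ij}$. The width $N$ of $R$ is called the *$p$-width* of $\rho$. By symmetry of derivatives, $R_{i,i+N}$ depends only on $u_i,\dots,u_{i+N}$.

The matrix $R'$ corresponding to $D_t\rho$ is

$$R'_{ij}=D_tR_{ij}+\sum_q\big(R_{iq}\,\partial_jf_q+R_{qj}\,\partial_if_q+r(q)\,\partial_i\partial_jf_q\big).\tag{12}$$

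If $N>m$, its width is at most $N+m$, and

$$R'_{i,i+N+m}=R_{i,i+N}\,a_{i+N}+R_{i+m,i+N+m}\,b_{i+m}.\tag{13}$$

If $N\le m$, then

$$R'_{q-m,q+m}=R_{q-m,q}\,a_q+R_{q,q+m}\,b_q+r(q)\mu_q=\partial_{q-m}\partial_{q+m}\big(r(q)f_q\big).\tag{14}$$

**Lemma 4.** *Let $\rho$ have 1-width $N>m$, and suppose that one of the following holds:*

*(a) $b/a=\lambda\Theta_m/\Theta$ for some function $\Theta$ and some constant $\lambda\ne-1$;*

*(b) $b^{(-m)}=0$, and $R_{0,N}$ depends on $u_0$.*

*Then $D_t\rho$ has 1-width $N+m$ and satisfies the same hypothesis. In particular, $D_t^j\rho\not\sim0$ for all $j$.*

*Proof.* In case (a), the vanishing of (13) would express $-\lambda$ as a product of ratios of shifts, hence as $\Xi_1/\Xi$ for some $\Xi$. This forces $\lambda=-1$. In case (b), formula (13) gives $\partial_0R'_{0,N+m}=a_N\,\partial_0R_{0,N}\ne0$. ∎

### 2.3 Dependence on the extreme variables

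From now on (5) belongs to the coupled class and has a symmetry of order $n>m$.

**Lemma 5.** *We have $f=DPQ+s$, where $D$ and $s$ do not depend on $u_{\pm m}$, and $P(u_m,\dots,u_0)$, $Q(u_0,\dots,u_{-m})$ are monic polynomials of positive degree in $u_m$ and $u_{-m}$ respectively.*

*Proof.* Take $\rho=\log a$ and $p=m$, so that $R'=0$ by (10). Suppose that $\rho^{(-m,l)}\neq0$ for some $l\ge1$, and take the largest such $l$. The entry $(-m,m+l)$ of (12) is

$$\rho^{(-m,l)}a_l+b\,T^m\rho^{(-m,l)}=0.$$

Regard both terms as functions of $u_{-m}$. The first is rational and vanishes at infinity, while the second is a nonzero polynomial. This is a contradiction.

So $a^{(-m)}/a$ does not depend on $u_1,\dots,u_m$. Hence $a=\tilde aQ$, with $Q$ as in the statement and $\tilde a$ free of $u_{-m}$. By reflection, $b=\tilde bP$ with $\tilde b$ free of $u_m$. Now $\mu=\tilde aQ^{(-m)}=\tilde bP^{(m)}\ne0$, and we take $D=\tilde a/P^{(m)}=\tilde b/Q^{(-m)}$. ∎

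**Lemma 6.** *A polynomial point transformation $\hat u=\phi(u)$ brings the equation to the form*

$$f=D\,w\,w_{-m}+s,\qquad w=u_m+\kappa u_0+\beta.\tag{15}$$

*Here $\kappa\ne0$ and $\beta$ are functions of $u_1,\dots,u_{m-1}$, while $D$ and $s$ are functions of $u_{1-m},\dots,u_{m-1}$ with $D^{(0)}=0$. The degree of $\phi$ equals the degree of the original $f$ in $u_m$.*

*Proof.* Put $x=u_0$, $y=u_m$ and $\hat Q=Q_m$, and regard $u_1,\dots,u_{m-1}$ as parameters. Then $P$ is monic in $y$ and $\hat Q$ is monic in $x$. Subscripts $x,y$ denote derivatives. Let

$$\theta=\log(P_y\hat Q),\qquad\bar\theta=\log(P\hat Q_x).$$

Modulo $\operatorname{Im}(T^m-1)$ we have $\log a=\log D+\theta$ and $\log b=\log D+\bar\theta$. For both densities, with $p=m$, we have $R_{-m,q}=R_{-q,m}=0$ for $q>0$. So the entry $(-m,m)$ of (12) reduces to $\partial_m\partial_{-m}(r(0)f)=0$. For $\log a$ this is

$$\partial_0\log D+\frac{(P\theta_x)_y}{P_y}+T^{-m}\frac{(\hat Q\theta_y)_x}{\hat Q_x}=0,$$

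and the same relation holds with $\bar\theta$. Only the second term can depend on $u_m$, and only the third on $u_{-m}$. Hence

$$\theta_x=\varepsilon+\frac\alpha P,\quad\theta_y=\eta+\frac\delta{\hat Q},\qquad\bar\theta_x=\bar\varepsilon+\frac{\bar\alpha}P,\quad\bar\theta_y=\bar\eta+\frac{\bar\delta}{\hat Q},\tag{16}$$

$$\varepsilon+\eta_{-m}=\bar\varepsilon+\bar\eta_{-m}=-\partial_0\log D.\tag{17}$$

Here $\varepsilon,\alpha,\bar\varepsilon,\bar\alpha$ are free of $y$, and $\eta,\delta,\bar\eta,\bar\delta$ are free of $x$.

*Solving (16).* By the first relation, $\hat Q_x/\hat Q$ is rational in $y$. A monic polynomial of known degree is recovered from finitely many values of its logarithmic derivative by solving a linear system. So $\hat Q$ is rational in $x,y$. By the last relation, so is $P$.

Call an irreducible polynomial *mixed* if it involves both $x$ and $y$. For generic $x$, the poles of $\theta_x$ in $y$ are simple and are the zeros of the mixed factors of $P_y\hat Q$. The analogous statement holds for $\bar\theta_y$ and $P\hat Q_x$.

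If $\alpha=0$, then $\hat Q$ has no mixed factor, so $\hat Q=\psi(x)$. This forces $\bar\delta=0$, and hence $P=\phi(y)$.

If $\alpha\ne0$, the zeros of $P$ are simple and are exactly the zeros of the mixed factors of $P_y\hat Q$. So $P_y$ has no mixed factor, and $P$ and $\hat Q$ have the same mixed factors. Then $\bar\delta\ne0$, and the same argument shows that $\hat Q$ has simple zeros and $\hat Q_x$ has no mixed factor. Thus

$$P=\phi(y)+p(x),\qquad\hat Q=\psi(x)+q(y),\qquad P=\lambda(x)\nu(y)\hat Q,\qquad q'\ne0.$$

Applying $\partial_x\partial_y$ to the last equality gives $(\lambda\psi)'\nu'+\lambda'(\nu q)'=0$. So either $\lambda$ and $\nu$ are both constant or, after moving a constant from $q$ to $\psi$, both $\lambda\psi$ and $\nu q$ are constant.

We are left with two cases, in which $\phi,\psi$ are monic polynomials and all coefficients may depend on the parameters:

$$\text{(A)}\quad P=\kappa\hat Q=\phi(y)+\kappa\psi(x)+\beta,\quad\phi(0)=\psi(0)=0;$$

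$$\text{(B)}\quad P=\phi(y)+\frac c{\psi(x)},\quad\hat Q=\psi(x)+\frac c{\phi(y)},\quad c=0\text{ allowed}.$$

*Case (A).* Here $(\varepsilon,\eta,\bar\varepsilon,\bar\eta)=(0,\phi''/\phi',\psi''/\psi',0)$. By (17), $\psi''/\psi'=T^{-m}(\phi''/\phi')$. The two sides have only the variable $u_0$ in common, so $\phi=\psi$ and this polynomial has constant coefficients. Also by (17), $D\phi'(u_0)$ is free of $u_0$. The transformation $\hat u=\phi(u)$ now gives (15).

*Case (B) is impossible.* Here $(\varepsilon,\eta,\bar\varepsilon,\bar\eta)=(\psi'/\psi,\phi''/\phi',\psi''/\psi',\phi'/\phi)$. By (17), the functions $\psi'/\psi$ and $\phi'/\phi$ have the same logarithmic derivative, and it is free of the parameters. So $\phi$ and $\psi$ have constant coefficients, and $\phi^i=\psi^j$ with $i=\deg\psi$, $j=\deg\phi$. Moreover, $D\psi(u_0)\phi'(u_0)$ is free of $u_0$. In the variable $j^{-1}\log\phi(u)$, again called $u$, we get

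$$f=De^{-2(i+j)u_0}HH_{-m}+s,\qquad H=E+c,\qquad E=e^{ju_m+iu_0},\qquad D^{(0)}=0.$$

Lemma 3 applies to this equation as well. With $\zeta=\log(H/E)$,

$$\log b-\log a=\log(i/j)+(1-T^{-m})\zeta.$$

So hypothesis (a) of Lemma 4 holds, and by (10) the sum of the two densities in (11) is $\sim\rho=2f^{(0)}-D_t\zeta$. For $\zeta$ and $p=1$ we have

$$r(0)=-\frac{ic}H-\frac{jc_{-m}}{H_{-m}}+Z,\qquad Z=\sum_{q=1-m}^{-1}\frac{\partial_0c_q}{H_q}.$$

By (14), the entry $R_{-m,m}$ of $\rho$ equals $2\mu^{(0)}-\mu Z=-\mu\,(2(i+j)+Z)$. Either $Z=0$, or $Z$ depends on $u_{q+m}$ for the largest $q$ with $\partial_0c_q\ne0$. In both cases this entry is nonzero. So $\rho$ has 1-width greater than $m$, and Lemma 4 contradicts (11). ∎

### 2.4 The classification

It remains to find $\kappa,\beta,D,s$ in (15). We have $a=Dw_{-m}$, $b=\kappa_{-m}Dw$ and $\mu=\kappa_{-m}D$. In Steps 1–3 the period is $p=m$.

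**Step 1: $\kappa$ is constant.** Subtracting the relations (10) gives $D_t\log\kappa\in\operatorname{Im}(T^m-1)$. For $\rho=\log\kappa$ and $0<q<m$, formula (14) becomes $\mu_q\,\partial_q\log\kappa=0$.

**Step 2: the $m$-width $N$ of $\log a$ is at most $m$.** Suppose that $N>m$. Two variables at distance greater than $m$ occur together in at most one of the functions $D_{km}$ and in none of the $w_{km}$. So $N$ is the width of the matrix $(\log D)''$.

Take $R=R_{i,i+N}\ne0$. By (13), $R\,a_{i+N}=-R_m\,b_{i+m}$. In this identity $u_i$ can occur only in $R$, and $u_{i+N+m}$ only in $R_m$. So $R$ is free of $u_i$ and $u_{i+N}$. Taking logarithms, we find that $(\log D_{i+N}-\log D_{i+m})''$ has width less than $N$. This is false, because the leftmost nonzero entry of $(\log D_{i+m})''$ with $j-i=N$ cannot cancel.

**Step 3: the form of $D$.** For $\rho=\log a$ put $S(q)=R_{q,q+m}$, a function of $u_q,\dots,u_{q+m}$. By (14),

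$$S(q-m)\,w_{q-m}+\kappa S(q)\,w_q+\kappa\,r(q)=0.$$

Differentiating with respect to $u_{q+m}$ and $u_{q-m}$ shows that $S(q)w_q^2$ is free of $u_{q+m}$ and $u_q$. Denote it by $-\kappa\gamma(q)$. Then

$$r(q)=\frac{\gamma(q-m)}{w_{q-m}}+\frac{\kappa\gamma(q)}{w_q}.\tag{18}$$

For $q<j<q+m$, the identity $\partial_jr(q)=\partial_qr(j)$ reads

$$\kappa\,\partial_j\frac{\gamma(q)}{w_q}=\partial_q\frac{\gamma(j-m)}{w_{j-m}}.$$

The right side is free of $u_{q+m}$. Hence $\partial_j\gamma(q)=0$ and $\gamma(q)\,\partial_j\beta_q=0$. So the $\gamma(q)$ are constants, $m$-periodic in $q$. Since $D$ is free of $u_0$ and $u_{\pm m}$, we have $\gamma(0)=1$, and therefore $\beta$ is constant.

Let $\tilde D=D/\prod_{q=1-m}^{-1}w_q^{\gamma(q)}$. For $0<q<m$, relation (18) says that $\partial_q\log\tilde D=-\partial_q\log\tilde D_m$. Both sides therefore depend only on $u_1,\dots,u_{m-1}$. Integrating and scaling $t$, we obtain

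$$D=\frac{h_m}h\prod_{q=1-m}^{-1}w_q^{\gamma(q)},\qquad h=h(u_{1-m},\dots,u_{-1}).\tag{19}$$

**Step 4: the exponents.** We have $D_t\log w=(T^m-1)(f/w_{-m})+\Phi$, where

$$\Phi=f\Big(\frac1{w_{-m}}+\frac\kappa w\Big)=D\,(w+\kappa w_{-m})+s\Big(\frac1{w_{-m}}+\frac\kappa w\Big).$$

So the first condition (10) means that, for some function $\chi$,

$$\sum_{q=-m}^{-1}\gamma(q)\Phi_q=(T^m-1)\chi,\qquad\sigma=D_t\log h+\sum_{q=-m}^{-1}\gamma(q)\,T^q\frac f{w_{-m}}+\chi.\tag{20}$$

Let $l$ be the larger of the orders of $D$ and $s$, and put $d=m-l$. By (19), $\partial_q\partial_{q-m}\log D=-\kappa\gamma(q)/w_{q-m}^2$ for $0<q<m$. Hence $\gamma(q)=0$ for $0<q<d$.

Suppose that $l\ge1$. The only possible entries of $\Phi''$ with $j-i=m+l$ are

$$U=\Phi^{(-l,m)}=D^{(-l)}-\frac{\kappa s^{(-l)}}{w^2},\qquad U'=\Phi^{(-m,l)}=\kappa^2D^{(l)}-\frac{\kappa s^{(l)}}{w_{-m}^2},$$

and they are not both zero. By (20), $\gamma(q)U+\gamma(q+d)T^dU'=0$ for all $q$. As $\gamma(0)=1$, it follows that $U'\ne0$ and $\gamma(q+d)=\omega\gamma(q)$ with a constant $\omega\ne0$. Together with $\gamma(m)=1$, this gives

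$$m=Md,\qquad\omega^M=1,\qquad\gamma(jd)=\omega^j,\qquad\gamma(q)=0\ \text{ if }d\nmid q,$$

with $M$ an integer. For $l=0$ the same formulae hold with $\omega=M=1$.

Put $\Gamma=1+\omega+\dots+\omega^{M-1}$. Applying $T^m(1-\omega T^d)$ to (20) gives $\Phi=(1-\omega T^d)X+C$, with $X=-\chi_m$ and $C$ constant. Substituting back gives $\Gamma C=0$. So either $C=0$, or $\omega\neq1$ and $C$ can be absorbed in $X$. Thus

$$\Phi=(1-\omega T^d)X,\qquad f^{(0)}+\sigma\sim D_t\log h+f^{(0)}+\frac{\Gamma f}{w_{-m}}-X.\tag{21}$$

Here $X$ depends only on $u_{-m},\dots,u_l$. Write $X=\kappa Dw_{-m}+s/w_{-m}+Y$. Then (21) becomes

$$Dw+\frac{\kappa s}w-Y=-\omega\,T^d\Big(\kappa Dw_{-m}+\frac s{w_{-m}}+Y\Big),\tag{22}$$

which also shows that $Y$ has order at most $l$.

**Step 5: the case $l=0$.** We first solve an equation for two functions $s,\phi$ of one variable, with constants $c,\nu$:

$$s(y)+\kappa s(x)=w\,\big(c+\phi(y)-\phi(x)-\nu w\big),\qquad w=y+\kappa x+\beta.\tag{23}$$

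Applying $\partial_x\partial_y$ shows that $\phi'=\lambda$ is constant and $(\kappa-1)\lambda=2\kappa\nu$. Applying $\partial_y^2$ and $\partial_x^2$ gives $s''=2\lambda-2\nu=-2\lambda-2\kappa\nu$. Hence $2\lambda=(1-\kappa)\nu$ and $(1+\kappa)^2\nu=0$. If $\nu=0$, then $\lambda=0$ and

$$s=cu_0+e,\qquad(1+\kappa)e=c\beta.\tag{24}$$

For $l=0$ we have $D=1$, and (22) is (23) with $c=0$ and $\nu=1+\kappa$. So $\kappa=-1$ and $s$ is constant. In the remaining steps $l\ge1$.

**Step 6: $h$ is constant and $\omega=\pm1$.** Let $\Pi=w_{-d}w_{-2d}\cdots w_{-l}$ and $(\hat D,\hat s,\hat Y)=\Pi\cdot(D,s,Y)$. Multiplying (22) by $\Pi w=T^d(\Pi w_{-m})$ gives

$$\hat Dw^2-\hat Yw+\kappa\hat s=-\omega\,T^d\big(\kappa\hat Dw_{-m}^2+\hat Yw_{-m}+\hat s\big).\tag{25}$$

Suppose that $\hat D,\hat s,\hat Y$ are polynomial in $u_q$, where $q+d\le l$. Then the right side of (25) is polynomial in $u_{q+d}$. Differentiating the left side with respect to $u_m$ shows that $\hat D$, $\hat Y$ and $\hat s$ are polynomial in $u_{q+d}$ too. For $d\nmid q$, the same argument works with "free of" in place of "polynomial in". Starting from $q<-l$, we conclude that $\hat D,\hat s,\hat Y$ are polynomials in the variables $u_{jd}$ alone.

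For $q=-d,\dots,-l$ we have $\partial_q\partial_{q+m}\log\hat D=-\kappa(1+\gamma(q))/w_q^2$. So $1+\gamma(q)$ is the multiplicity of $w_q$ in the polynomial $\hat D$. Hence the root of unity $\omega=\gamma(-l)$ is an integer, and $h_m/h$ is a polynomial. Since $h$ and $h_m$ have no variable in common, both $h$ and $1/h$ are polynomials, so $h$ is constant. Thus

$$D=\prod_{j=1}^{M-1}w_{-jd}^{\,\omega^j},\qquad\omega=\pm1.$$

If $\omega=-1$, then $M$ is even. If $\omega=1$, then $\hat D=\Pi^2$. Applying $\partial_m^2\partial_{-l}^2$ to (25) then gives $\kappa^2=-\kappa^3$, so $\kappa=-1$.

**Step 7: the function $s$.** Write $f=f^0+\tilde s$, where

$$f^0=Dww_{-m}\quad(\omega=1),\qquad f^0=Dww_{-m}+\frac1D\quad(\omega=-1).$$

Section 3.1 shows directly that $\dot u_0=f^0$ has a symmetry of order $3m$. So (21) holds for $f^0$ too, with the same $w,d,\omega$. By subtraction,

$$\tilde\Phi:=\tilde s\Big(\frac1{w_{-m}}+\frac\kappa w\Big)=(1-\omega T^d)\tilde X,$$

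$$f^{(0)}+\sigma\sim\rho^0+\tilde\rho,\qquad\tilde\rho=\tilde s^{(0)}+\frac{\Gamma\tilde s}{w_{-m}}-\tilde X.$$

Here $\rho^0$ is the density (21) of $f^0$. It has 1-width at most $m+l$, and by Lemma 3 it is conserved by the flow of $f^0$. Let $l'=Kd\le l$ be the order of $\tilde s$.

*The case $K=0$.* The function $W=(\tilde s_m+\kappa\tilde s)/w=\tilde\Phi+(T^m-1)(\tilde s/w_{-m})$ depends only on $u_0,u_m$ and lies in $\operatorname{Im}(1-\omega T^d)$. Hence $\sum_j\omega^j\partial_0W_{jd}=\partial_0(W+W_{-m})=0$. So $W=c+\phi(u_m)-\phi(u_0)$, and $c=0$ if $\omega=1$. This is (23) with $\nu=0$, so $\tilde s$ has the form (24).

We now exclude $K\ge1$. The matrix $\tilde\Phi''$ has width $m+l'$. Its entries with $j-i=m+l'$ are $U=-\kappa\tilde s^{(-l')}/w^2$ and $U'=-\kappa\tilde s^{(l')}/w_{-m}^2$. The finitely supported sequence $\xi(q)=\tilde X^{(q,q+m+l')}$ satisfies

$$\xi(q)-\omega T^d\xi(q-d)=U'\delta_{q,-m}+U\delta_{q,-l'}.$$

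Therefore $\xi(jd-m)=\omega^jT^{jd}U'$ for $0\le j<M-K$, all other $\xi(q)$ vanish, and

$$U=-\omega^{M-K}T^{m-l'}U'.\tag{26}$$

So $U$ and $U'$ are both nonzero. For larger $j-i$ the recurrence is homogeneous, so $\tilde X''$ has width $m+l'$. Consequently $\tilde\rho$ has 1-width at most $m+l'$, and its extreme entry is

$$R_{-m,l'}=\Big(\Gamma-\sum_{j=0}^{M-K-1}\omega^j\Big)U'=U'\sum_{j=M-K}^{M-1}\omega^j.$$

*The case $\omega=1$, or $K$ odd.* This entry is nonzero and depends on $u_{-m}$. By Lemma 4(b), $D_t\tilde\rho$ has 1-width $2m+l'$ and satisfies (b). On the other hand, $D_t\rho^0\sim\sum_j\tilde s_j\partial_j\rho^0$. By (12), with $\tilde s$ in place of $f$, this has 1-width at most $m+l+l'<2m+l'$. So $D_t(f^{(0)}+\sigma)$ satisfies (b), and Lemma 4 contradicts (11).

*The case $\omega=-1$ and $K\ge2$ even.* Here we need one more conservation law. By (21), $D_t\log w=(1+T^d)\Lambda$ for some function $\Lambda$. Adjoin a new variable $\psi$ and its inverse, and set $T^d\psi=w/\psi$ and $D_t\psi=\Lambda\psi$. Then $D_t$ commutes with $T^d$. Since $F$ contains only powers of $T^d$, the part of $G$ made of such powers also satisfies (7); we call it $G$ again. In the ring of series in $T^{-d}$ put

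$$J=\psi_d+\psi T^d,\qquad B=J^{-1}(T^m+\kappa),$$

$$\hat F=BFB^{-1}+(D_tB)B^{-1},\qquad\hat G=BGB^{-1}.$$

By (7) and Lemma 2,

$$D_t\hat G-[\hat F,\hat G]=O(T^m),\qquad\hat G=\hat F^k+\sum_{j\le n-m}y(j)T^j.\tag{27}$$

For $w=\psi\psi_d$ we have the identity $(T^m+\kappa)f^0=J(\psi_m+\kappa\psi_{-m})$, see Section 3.1. Let $F^0$ be the linearization of $f^0$. Linearizing this identity in the variables $\psi_{jd}$ gives $(T^m+\kappa)F^0B^{-1}=JT^m+O(T^d)$, that is, $BF^0B^{-1}=T^m+O(1)$. As $B=\psi_{-d}^{-1}T^{m-d}+\dots$, we obtain

$$\hat F=T^m+\varphi_{m-d}\,T^{l'}+O(T^{l'-d}),$$

$$\varphi=\tilde s^{(l')}\,\frac{\psi_{l'-m}}{\psi_{-m}}=\tilde s^{(l')}\,\frac{w_{d-m}w_{3d-m}\cdots w_{l'-d-m}}{w_{-m}w_{2d-m}\cdots w_{l'-2d-m}}.$$

Because $K$ is even, $\varphi$ does not contain $\psi$. The operators $T^m$, $T^{l'}$ and $D_t$ preserve the degree in $\psi$, so below we keep only the parts of degree zero.

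The coefficient of $T^n$ in (27) shows that $y(n-m)$ is constant. The coefficient of $T^{n-m+l'}$ then gives

$$\sum_{i=0}^{k-1}T^{im}D_t\varphi_{m-d}=(T^m-1)\,y(n-2m+l')+y(n-m)\,(1-T^{n-m})\varphi_{m-d}.$$

Hence $D_t\varphi\sim0$.

The function $\varphi$ depends only on $u_{-m},\dots,u_{l'}$. It contains $u_{-m}$ only through the factor $1/w_{-m}$, and $u_{l'}$ only through $\tilde s^{(l')}$. By (26), $T^{m-l'}\tilde s^{(l')}=\pm\tilde s^{(-l')}w_{-l'}^2/w^2$ depends on $u_m$, so $\tilde s^{(l',l')}\ne0$. Thus $\varphi^{(-m,l')}$ is nonzero and depends on $u_{-m}$. This contradicts Lemma 4(b), and the classification is complete.

## 3 Complete list of integrable equations

In the lists below $d$ is a positive integer and $\beta,\kappa,c,e$ are constants.

**List 1.** *Equations related to the Bogoyavlensky lattices.* For $d\mid m$ and $w=u_m-u_0+\beta$,

$$\dot u_0=w_0\,w_{-d}\,w_{-2d}\cdots w_{-m}+e.\tag{F1}$$

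**List 2.** *Linearizable equations.* For $2d\mid m$ and $w=u_m+\kappa u_0+\beta$, with $\kappa\ne0$ and $(1+\kappa)e=c\beta$,

$$\dot u_0=\frac{w_0w_{-m}}\Omega+\Omega+cu_0+e,\qquad\Omega=\frac{w_{-d}w_{-3d}\cdots w_{d-m}}{w_{-2d}w_{-4d}\cdots w_{2d-m}}.\tag{F2}$$

For $m=2d$ the denominator of $\Omega$ is 1.

**Theorem 1.** *Let $m\ge1$. An equation of the coupled class has a generalized symmetry of order greater than $m$ if and only if a polynomial point transformation $\hat u=\phi(u)$ and a scaling of $t$ bring it to (F1) or (F2). In that case it has a symmetry of order $km$ for every $k\ge2$, and no symmetry of any other order greater than $m$.*

*Proof.* Necessity is Lemma 6 together with Steps 1–7. The symmetries are constructed in Section 3.1, and Lemma 2 excludes other orders. ∎

For $m=2$ the two lists consist of the following equations.

**List 3.** *Five-point equations.*

$$\dot u_0=(u_2-u_0+\beta)(u_0-u_{-2}+\beta)+e,\tag{N1}$$

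$$\dot u_0=(u_2-u_0+\beta)(u_1-u_{-1}+\beta)(u_0-u_{-2}+\beta)+e,\tag{N2}$$

$$\dot u_0=\frac{(u_2+\kappa u_0+\beta)(u_0+\kappa u_{-2}+\beta)}{u_1+\kappa u_{-1}+\beta}+u_1+\kappa u_{-1}+\beta+cu_0+e.\tag{N3}$$

In (N3), $\kappa\ne0$ and $(1+\kappa)e=c\beta$.

**Theorem 2.** *A nonlinear equation (4) that depends on both $u_2$ and $u_{-2}$ has a symmetry (2) if and only if, up to an affine change of $u$ and a scaling of $t$, it is one of the 31 equations of [2, 3] or one of (N1)–(N3).*

*Proof.* For $D=0$ this is the result of [2, 3] quoted in the Introduction. For $D\ne0$ apply Theorem 1; the transformation $\phi$ is affine by Lemma 6. ∎

Point transformations preserve the condition $f^{(2,-2)}\neq0$, so none of (N1)–(N3) is point equivalent to an equation (1).

The new content of both theorems is the completeness of the lists. Most of the individual equations are potential forms of known ones.

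- The substitution $u\mapsto w$ maps (F1) to Bogoyavlensky's lattice [10]
$$\dot w=w\,(w_dw_{2d}\cdots w_m-w_{-d}w_{-2d}\cdots w_{-m}).$$
- Equation (N1) is a three-point equation of Yamilov's list [1] on the doubled lattice, and (N2) with $\beta=e=0$ is (3).
- The substitution $u\mapsto w$ maps (N3) to equation (E8) of [2], which is shown there to be linearizable.

We have not found (F2) with $m/d\ge4$ in the literature.

### 3.1 Generalized symmetries

As above, $f^0$ denotes the right side of (F1) or (F2) with $c=e=0$.

*List 1.* Let $M=m/d$ and $L=wT^d+T^{-m}$, the Lax operator of the Bogoyavlensky lattice [10]. The operator $L^{k(M+1)}$ contains only powers of $T^{m+d}$. Let $B(k)$ be its part with positive powers, and let $p(k)$ be its coefficient of $T^{m+d}$.

The commutator $[B(k),L]$ has no power of $T$ below $d$. It has none above $d$ either, since it equals $[B(k)-L^{k(M+1)},L]$. So the Lax equation $L_\tau=[B(k),L]$ is equivalent to

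$$w_\tau=(T^m-1)\,g(k),\qquad g(k)=T^{-m}p(k).$$

These flows commute, by the standard theorem on discrete Lax equations [11]. The function $g(k)$ is a homogeneous polynomial of degree $kM+1$ in the $w_j$ with nonnegative coefficients. Its extreme variables are $w_{(k-1)m}$ and $w_{-km}$, so it has order $km$ in $u$. Also $g(1)=f^0$.

*List 2.* Put $w=\psi\psi_d$. For $n=km$, the function

$$X(n)=\psi_{-n}\psi_d+\psi\,\psi_{d-n}=\frac{w_0w_{-2d}\cdots w_{-n}}{w_{-d}w_{-3d}\cdots w_{d-n}}+\frac{w_{-d}w_{-3d}\cdots w_{d-n}}{w_{-2d}\cdots w_{2d-n}}$$

is homogeneous of degree 1 in the $w_j$, and $X(m)=f^0$. The commuting linear flows $\psi_\tau=\psi_n-(-\kappa)^k\psi_{-n}$ induce the flows

$$w_\tau=\big(T^n-(-\kappa)^k\big)X(n)=(T^m+\kappa)\,g(k),\qquad g(k)=\sum_{j=0}^{k-1}(-\kappa)^{k-1-j}\,T^{jm}X(n).$$

Again $g(k)$ has order $km$ in $u$, and $g(1)=f^0$.

*Passing to $u$.* In both cases the commutator of the flows $\dot u_0=f^0$ and $u_{0,\tau}=g(k)$ is annihilated by $T^m+\kappa$, with $\kappa=-1$ for List 1. It is therefore constant. It is also homogeneous of positive degree in the $w_j$, so it is zero.

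The term $e$ in (F1) leaves $w$ unchanged, so it commutes with $g(k)$. The term $cu_0+e$ in (F2) acts as $\dot w=cw$. It commutes with $g(k)$ because $g(k)$ has degree 1. Hence every $g(k)$ is a symmetry of the full equation.

## 4 Conclusion

The classification of [2, 3] now covers all five-point equations that are affine in each extreme variable. When the extreme variables are coupled and enter polynomially, the answer is known in every order, and one higher symmetry implies an infinite hierarchy.

Two parts of the general five-point problem remain open. The first consists of equations with $f^{(2,-2)}=0$ that are nonlinear in $u_{\pm2}$. The second consists of coupled equations that are not polynomial in $u_{\pm2}$, such as several of those in [4]. Lemmas 1–4 do not use polynomiality, so they apply to the second part without change.

## References

1. R. Yamilov, Symmetries as integrability criteria for differential difference equations, *J. Phys. A* **39** (2006) R541.
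2. R.N. Garifullin, R.I. Yamilov, D. Levi, Classification of five-point differential-difference equations, *J. Phys. A* **50** (2017) 125201; arXiv:1610.07342.
3. R.N. Garifullin, R.I. Yamilov, D. Levi, Classification of five-point differential-difference equations II, arXiv:1708.02456.
4. V.E. Adler, Integrable Möbius invariant evolutionary lattices of second order, arXiv:1605.00018.
5. R.N. Garifullin, R.I. Yamilov, Integrable modifications of the Ito–Narita–Bogoyavlensky equation, arXiv:1903.11893.
6. A.V. Mikhailov, V.S. Novikov, J.P. Wang, Perturbative symmetry approach for differential-difference equations, arXiv:2108.11837.
7. R.N. Garifullin, R.I. Yamilov, D. Levi, Non-invertible transformations for the classification of differential-difference equations, arXiv:1604.05634.
8. G. Gubbiotti, Algebraic entropy of a class of five-point differential-difference equations, arXiv:1903.03745.
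9. V.E. Adler, Necessary integrability conditions for evolutionary lattice equations, *Theor. Math. Phys.* **181** (2014) 1367; arXiv:1406.1522.
10. O.I. Bogoyavlensky, Algebraic constructions of integrable dynamical systems – extensions of the Volterra system, *Russian Math. Surveys* **46**:3 (1991) 1.
11. B.A. Kupershmidt, *Discrete Lax equations and differential-difference calculus*, Astérisque **123** (1985).
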